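\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\profile}{\varphi}
\newcommand{\hilbert}{\mathcal{H}}
\newcommand{\mats}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lex}{\mathrm{lex}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Finite monomorphic decompositions and their matrices:\\
A short proof of the quasi-polynomiality of the profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The \emph{profile} $\profile_R(n)$ of a relational structure $R$ is the
  number of its $n$-element substructures, up to isomorphism. Pouzet and
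  Thi\'ery proved that if $R$ has a finite monomorphic decomposition and
  monomorphic dimension $k\geq1$, then the generating series of $\profile_R$
  is $P(Z)/((1-Z)\cdots(1-Z^k))$, with $P\in\Z[Z]$ and $P(1)\neq0$.

  We give a short elementary proof of this theorem. A local isomorphism is
  recorded by the matrix which counts the points it sends from each block to
  each block. One application of Dickson's lemma to these matrices replaces
  the structure theory used in the original proof. It yields the denominator,
  and exhibits $P(1)$ as the size of a non-empty set.

  \medskip\noindent\textbf{Keywords:} relational structure, profile,
  monomorphic decomposition, quasi-polynomial, Dickson's lemma.
\end{abstract}

\section*{Introduction}

The subject of this note is the \emph{profile} of a relational structure, that
is, the enumeration by size of its finite substructures up to isomorphism. The
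number of orbits of a permutation group on $n$-element sets is a profile. So
are the Hilbert functions of the invariant ring of a finite permutation group
and of the ring of quasi-symmetric polynomials. Conversely, every
finite-valued profile is the Hilbert function of a graded algebra, Cameron's
age algebra~\cite{Cameron}.

Pouzet and Thi\'ery~\cite{PT1} conjectured that a polynomially bounded profile
is eventually a quasi-polynomial, under a mild hypothesis on the structure.
This is known for graphs~\cite{BBSS}, tournaments~\cite{BP} and permutation
groups~\cite{FT}. The main theorem of~\cite{PT1}, recalled below as
Theorem~\ref{theorem.main}, settles the case of structures with a \emph{finite
monomorphic decomposition}, with an explicit denominator and the exact degree.
It does not follow from the Hilbert--Serre theorem, since the age algebra of
such a structure may fail to be finitely generated~\cite{PT1,PT2}.

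The proof in~\cite{PT1} is, to our knowledge, the only one available in
general. It first studies monomorphic components and their behavior under
restriction, which gives a lower bound on the profile. It then represents each
isomorphism type by a leading monomial, for an order combining two orders, and
shows that a layer of a leading monomial can be repeated
\cite[Lemma~3.2]{PT1}. This is the delicate step: the components of a finite
substructure need not be the traces of the blocks, and four successive claims
are needed to follow them through an isomorphism. Hilbert series of monomial
ideals complete the argument. Oudrar and Pouzet later gave a direct
construction of the components~\cite{OP1}. They also obtained eventual
polynomiality for \emph{ordered} structures~\cite{OP2}, using the uniqueness
of isomorphisms in that case and \cite[Lemma~2.15]{PT1}.

Our proof never looks at the components of a substructure. To a local
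isomorphism we attach the matrix counting the points sent from each block to
each block. Restricting the isomorphism lowers the matrix, so Dickson's lemma
has the following consequence: \emph{the large entries of such a matrix can be
changed at will}. This one fact gives both the denominator and the degree. The
plain lexicographic order suffices, and the generating series comes out as a
finite sum of products of geometric series.

We keep from~\cite{PT1} the plan of counting maximal representatives layer by
layer, which is in the spirit of~\cite{GS}. We also borrow two devices from
the proof of \cite[Lemma~3.2]{PT1}: moving one point to contradict maximality,
and applying an increasing function to all coordinates. Initial segments of
$\N^m$ are a standard tool for polynomial enumeration, for instance of
permutation classes~\cite{HuV,HoV}, where the vectors encode the structures.
What we believe to be new is their use to encode the isomorphisms.

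Section~\ref{section.statement} contains the definitions and the statement.
Section~\ref{section.matrices} introduces the matrices, and
Section~\ref{section.proof} proves the theorem. Two examples, which the proof
does not use, are in Appendix~\ref{appendix.examples}. Dickson's lemma and
partial fractions are the only outside results needed.

\section{Profiles and finite monomorphic decompositions}
\label{section.statement}

\subsection{The profile of a relational structure}

Let $R:=(E,(\rho_i)_{i\in I})$ be a \emph{relational structure}, that is, a
set $E$ with an arbitrary family of finitary relations. We write
$R_{\restriction A}$ for the structure induced on $A\subseteq E$. A
\emph{local isomorphism} is an isomorphism
$f:R_{\restriction A}\to R_{\restriction A'}$; in this note $A$ and $A'$ are
always finite. The \emph{profile} $\profile_R(n)$ is the number of isomorphism
types of the $R_{\restriction A}$ with $|A|=n$, and
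$\hilbert_R(Z):=\sum_{n\geq0}\profile_R(n)Z^n$. A \emph{quasi-polynomial} is a
polynomial in $n$ whose coefficients are periodic functions of $n$.

\subsection{The theorem of Pouzet and Thi\'ery}

Given a partition $(E_x)_{x\in X}$ of $E$ into \emph{blocks} and a finite set
$A\subseteq E$, put $d(A):=(|A\cap E_x|)_{x\in X}$. The partition is a
\emph{monomorphic decomposition} if $d(A)$ determines the isomorphism type of
$R_{\restriction A}$. When $R$ has a finite monomorphic decomposition, we call
\emph{minimal} one with the fewest blocks. Its number of infinite blocks is
the \emph{monomorphic dimension} of $R$. (In~\cite{PT1} the minimal
decomposition is the one refined by all the others. It clearly has fewer
blocks than any other, so the definitions agree. We do not use the refinement
property.)

\begin{theorem}[{Pouzet and Thi\'ery \cite[Theorem~1.7]{PT1}}]
  \label{theorem.main}
  Suppose that $R$ is infinite, has a finite monomorphic decomposition, and
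  has monomorphic dimension $k$. Then
  \[
    \hilbert_R(Z)=\frac{P(Z)}{(1-Z)(1-Z^2)\cdots(1-Z^k)}
  \]
  for some $P\in\Z[Z]$ with $P(1)\neq0$. Consequently $\profile_R$ agrees for
  large $n$ with a quasi-polynomial of degree $k-1$, and
  $\profile_R(n)\sim an^{k-1}$ for some $a>0$.
\end{theorem}

\subsection{Leading vectors}

For the whole proof, fix such an $R$ and a minimal decomposition
$(E_x)_{x\in X}$, with $X=\{1,\dots,p\}$. Let $X_\infty$ be the set of indices
of the $k\geq1$ infinite blocks. For $d\in\N^X$ put $|d|:=\sum_x d_x$, and let
$\one_S$ be the indicator vector of $S\subseteq X$.

The vectors $d(A)$ form the set
$D:=\{d\in\N^X: d_x\leq|E_x|\text{ for all }x\}$. Each of them determines an
isomorphism type, and we write $d\approx d'$ when $d,d'\in D$ determine the
same one. This forces $|d|=|d'|$, so the classes of $\approx$ are finite. A
vector is \emph{leading} if it lies in $D$ and is the lexicographically
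largest member of its class. Thus
\begin{equation}
  \label{equation.leading}
  \hilbert_R(Z)=\sum_{d\text{ leading}}Z^{|d|}.
\end{equation}

\section{Matrices of local isomorphisms}
\label{section.matrices}

We show that large entries can be modified freely (Lemma~\ref{lemma.free}),
and then use this freedom to locate them (Lemmas~\ref{lemma.leading}
and~\ref{lemma.minimal}).

\subsection{Large entries}

The \emph{matrix} of a local isomorphism
$f:R_{\restriction A}\to R_{\restriction A'}$ is $M\in\N^{X\times X}$, where
\[
  M_{xy}:=|\{a\in A\cap E_x : f(a)\in E_y\}|.
\]
Its vector of row sums is $d(A)$ and its vector of column sums is $d(A')$. Let
$\mats$ be the set of all these matrices. We write $M:c\to c'$ to say that $M$
belongs to $\mats$ and has row sums $c$ and column sums $c'$. By construction,
$c\approx c'$ if and only if there is some $M:c\to c'$.

Inverting $f$ shows that $\mats$ is closed under transposition. Restricting
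$f$ shows that $\mats$ is an initial segment for the entrywise order: if
$M\in\mats$ and $0\leq M'\leq M$, then $M'\in\mats$. Recall Dickson's
lemma~\cite{Dickson}: \emph{every subset of $\N^m$ has finitely many minimal
elements for the coordinatewise order}.

\begin{lemma}
  \label{lemma.free}
  Every sufficiently large integer $N$ has the following property. If
  $M\in\mats$, and $M'\in\N^{X\times X}$ satisfies $M'_{xy}\leq M_{xy}$
  whenever $M_{xy}<N$, then $M'\in\mats$.
\end{lemma}
\begin{proof}
  Let $N$ be at least as large as every entry of the finitely many minimal
  elements of $\N^{X\times X}\setminus\mats$. If $M'\notin\mats$, then
  $B\leq M'$ for one of these minimal elements $B$. Where $M_{xy}<N$ we have
  $B_{xy}\leq M'_{xy}\leq M_{xy}$, and elsewhere $B_{xy}\leq N\leq M_{xy}$.
  So $B\leq M$ and $B\in\mats$, a contradiction.
\end{proof}

Fix such an $N\geq1$, greater than the size of every finite block, and put
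$K:=pN$. An entry is \emph{large} if it is at least $N$, and \emph{small}
otherwise.

\begin{lemma}
  \label{lemma.permutation}
  Let $M:c\to c'$ have at most one large entry in each row and in each column.
  Then there is a permutation $\sigma$ of $X$ such that every large entry is
  in a position $(x,\sigma(x))$, and $|c_x-c'_{\sigma(x)}|<K$ for all
  $x\in X$.
\end{lemma}
\begin{proof}
  The positions of the large entries form the graph of a partial injection of
  $X$; extend it to a permutation $\sigma$. Each of $c_x$ and $c'_{\sigma(x)}$
  is the sum of $M_{x\sigma(x)}$ and of $p-1$ small entries.
\end{proof}

\subsection{Positions of the large entries}

\begin{lemma}
  \label{lemma.leading}
  Let $M:c\to c'$. If $c'$ is leading, no row of $M$ has two large entries.
  If $c$ is leading, no column of $M$ has two large entries.
\end{lemma}
\begin{proof}
  Suppose that $M_{xy}$ and $M_{xz}$ are large, with $y<z$. Add $1$ to the
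  first and subtract $1$ from the second. The new matrix is in $\mats$ by
  Lemma~\ref{lemma.free}. Its row sums are still $c$, and its vector of column
  sums is lexicographically larger than $c'$. So $c'$ is not leading.
  Transposition gives the second statement.
\end{proof}

The next lemma is the only place where minimality of the decomposition is
used.

\begin{lemma}
  \label{lemma.minimal}
  Let $M:c\to c'$, where $c_x\geq K$ for $x\in X_\infty$ and $c_x=|E_x|$ for
  $x\notin X_\infty$. Then no column of $M$ has two large entries.
\end{lemma}
\begin{proof}
  In view of their sums, the rows containing a large entry are exactly those
  indexed by $X_\infty$. Suppose that $M_{xz}$ and $M_{yz}$ are large, with
  $x\neq y$. Mark one large entry in each row indexed by $X_\infty$, choosing
  these two in rows $x$ and $y$.

  Let $u,v\in D$ agree outside $\{x,y\}$ and satisfy $u_x+u_y=v_x+v_y$. In
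  each row $w\notin X_\infty$ of $M$, lower the entries until their sum is
  $u_w$; this is possible since $u_w\leq|E_w|=c_w$. In each row
  $w\in X_\infty$, replace the marked entry by $u_w$ and the others by $0$.
  This gives a matrix with row sums $u$. Writing $v_x,v_y$ instead of
  $u_x,u_y$ in the positions $(x,z),(y,z)$ gives a second matrix, with row
  sums $v$ and the same column sums as the first. Both are in $\mats$ by
  Lemma~\ref{lemma.free}, so $u\approx v$.

  Hence merging $E_x$ and $E_y$ yields a monomorphic decomposition with fewer
  blocks, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{theorem.main}}
\label{section.proof}

\subsection{Preliminary steps}

Every $d\in\N^X$ can be written in exactly one way as
\[
  d=e_1\one_{S_1}+\dots+e_r\one_{S_r},\qquad
  \emptyset\neq S_1\subsetneq\dots\subsetneq S_r\subseteq X,
\]
with $r\geq0$ and positive integers $e_j$: the $S_j$ are the non-empty sets of
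the form $\{x:d_x\geq i\}$ with $i\geq1$. We call $S_j$ a \emph{layer} of $d$
and $e_j$ its \emph{multiplicity}. A layer is \emph{thick} if its multiplicity
is at least $2K$. Finite blocks have fewer than $K$ elements, so the thick
layers of a vector of $D$ are contained in $X_\infty$.

\begin{lemma}
  \label{lemma.layer}
  Let $S$ be a thick layer of $u\in\N^X$. Then $u$ is leading if and only if
  $u+\one_S$ is leading.
\end{lemma}
\begin{proof}
  The set $S$ is a thick layer of both vectors. Suppose that one of them, $d$,
  is leading, and call the other one $c$, so that $d=c+\varepsilon\one_S$ with
  $\varepsilon=\pm1$. Since $d\in D$ we have $S\subseteq X_\infty$, and thus
  $c\in D$. Take $M:c\to c'$ with $c'$ leading. We must show that $c=c'$.

  Each row $x\in S$ of $M$ has sum at least $2pN$, hence has an entry at least
  $2N$. Add $\varepsilon$ to one such entry in each of these rows. By
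  Lemma~\ref{lemma.free} we obtain a matrix $M':d\to d'$ for some $d'$, and
  its large entries are in the same positions as those of $M$. Now apply
  Lemma~\ref{lemma.leading} to $M$ and to $M'$. Since $c'$ is leading, no two
  of these positions share a row; since $d$ is leading, no two share a column.
  Let $\sigma$ be the permutation given by Lemma~\ref{lemma.permutation} for
  $M$. The modified positions are the $(x,\sigma(x))$ with $x\in S$, so
  \[
    d'=c'+\varepsilon\one_{\sigma(S)}.
  \]

  Put $t:=\min_{x\in S}c_x-K$. As $S$ is thick, the coordinates of $c$ are at
  least $t+K$ on $S$ and at most $t-K$ elsewhere. By
  Lemma~\ref{lemma.permutation}, those of $c'$ are greater than $t$ on
  $\sigma(S)$ and less than $t$ elsewhere. Define $h$ on $\Z\setminus\{t\}$ by
  $h(n):=n$ for $n<t$ and $h(n):=n+\varepsilon$ for $n>t$. Applied to all
  coordinates, $h$ sends $c$ to $d$ and $c'$ to $d'$. Since $h$ is strictly
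  increasing, $c<_\lex c'$ would imply $d<_\lex d'$. This is impossible, as
  $d$ is leading and $d\approx d'$. Hence $c=c'$.
\end{proof}

\begin{lemma}
  \label{lemma.top}
  Some leading vector has $k$ thick layers.
\end{lemma}
\begin{proof}
  Let $c\in D$ take the values $5K,10K,\dots,5kK$ on $X_\infty$, and let
  $c_x:=|E_x|<K$ for $x\notin X_\infty$. Take $M:c\to c'$ with $c'$ leading.
  By Lemmas~\ref{lemma.leading} and~\ref{lemma.minimal}, we may apply
  Lemma~\ref{lemma.permutation} to $M$. So $c'$ has one coordinate within $K$
  of each of $5K,10K,\dots,5kK$, and its other coordinates are less than $2K$.
  Therefore, for $j=1,\dots,k$, the indices of the $j$ largest coordinates of
  $c'$ form a thick layer.
\end{proof}

\subsection{Final step}

The \emph{reduction} of a vector is obtained by lowering to $2K$ the
multiplicity of each of its thick layers. A vector is \emph{reduced} if it
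equals its reduction. Its coordinates are then at most $2pK$, so there are
finitely many reduced vectors.

Let $b$ be reduced. The vectors with reduction $b$ are the
$b+\sum_S n_S\one_S$, where $S$ ranges over the thick layers of $b$ and the
$n_S\in\N$ are arbitrary; each of them is obtained once. By
Lemma~\ref{lemma.layer}, all of them are leading if $b$ is, and none is
otherwise.

Let $L$ be the finite set of reduced leading vectors. The thick layers of
$b\in L$ form a chain of non-empty subsets of $X_\infty$. Their sizes are
therefore distinct, and form a subset $J(b)$ of $\{1,\dots,k\}$. Grouping the
terms of~\eqref{equation.leading} by reduction, we get
\[
  \hilbert_R(Z)=\sum_{b\in L}\frac{Z^{|b|}}{\prod_{j\in J(b)}(1-Z^j)}
  =\frac{P(Z)}{(1-Z)(1-Z^2)\cdots(1-Z^k)},
\]
where
\[
  P(Z):=\sum_{b\in L}Z^{|b|}\prod_{j\in\{1,\dots,k\}\setminus J(b)}(1-Z^j)
  \ \in\ \Z[Z].
\]
Thus $P(1)$ is the number of $b\in L$ with $k$ thick layers. The reduction of
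the vector of Lemma~\ref{lemma.top} is one of them, so $P(1)\geq1$.

It follows that $\hilbert_R$ has a pole of order exactly $k$ at $1$, where
$(1-Z)^k\hilbert_R(Z)$ takes the value $P(1)/k!$. Its other poles are roots of
unity, and have order less than $k$ because the factor $1-Z$ does not vanish
there. Expand $\hilbert_R$ in partial fractions, and recall that the
coefficient of $Z^n$ in $(1-\zeta Z)^{-j}$ is $\binom{n+j-1}{j-1}\zeta^n$. For
large $n$ we find
\[
  \profile_R(n)=\frac{P(1)}{k!\,(k-1)!}\,n^{k-1}+\sum_{i=0}^{k-2}a_i(n)\,n^i,
\]
with periodic functions $a_i$. This proves Theorem~\ref{theorem.main}.\qed

\appendix

\section{Examples coming from graphs}
\label{appendix.examples}

Both graphs below are taken from \cite[Appendix~A]{PT1}.

\begin{example}
  Let $R$ be the disjoint union of an infinite independent set $E_1$ and an
  infinite clique $E_2$. Then $\mats$ consists of the diagonal matrices and of
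  the matrices with $M_{22}=0$ and $M_{12},M_{21}\leq1$. We may take $N=2$ and
  $K=4$. The only non-trivial equivalences are $(n,1)\approx(n+1,0)$, so $d$
  is leading exactly when $d_2\neq1$, and
  \[
    \hilbert_R(Z)=\frac1{(1-Z)^2}-\frac{Z}{1-Z}=\frac{1+Z^3}{(1-Z)(1-Z^2)}.
  \]
  Here $P(1)=2$ counts the reduced vectors $(16,8)$ and $(8,16)$. Since
  $(0,2)$ is leading and $(0,1)$ is not, Lemma~\ref{lemma.layer} does not
  extend to arbitrary layers.
\end{example}

\begin{example}
  Let $R$ consist of a star, with an infinite set $E_1$ of leaves and with its
  center as the block $E_3$, together with an infinite set $E_2$ of isolated
  vertices. Its age algebra is not finitely generated~\cite{PT1}. As
  $E_1\cup E_2$ is independent, every matrix whose third row and third column
  vanish belongs to $\mats$. So large entries can share a row or a column in
  general, and Lemma~\ref{lemma.minimal} needs its hypothesis on the finite
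  blocks. The leading vectors are the $(n,0,0)$, and the $(m,n,1)$ with
  $m\geq1$. They give the same series as in the previous example.
\end{example}

\begin{thebibliography}{BBSS09}

\bibitem[BBSS09]{BBSS}
J.~Balogh, B.~Bollob\'as, M.~Saks and V.~T.~S\'os.
The unlabelled speed of a hereditary graph property.
\emph{J. Combin. Theory Ser. B} 99 (2009), 9--19.

\bibitem[BP10]{BP}
Y.~Boudabbous and M.~Pouzet.
The morphology of infinite tournaments; application to the growth of their
profile.
\emph{European J. Combin.} 31 (2010), 461--481.

\bibitem[Cam97]{Cameron}
P.~J.~Cameron.
The algebra of an age.
In \emph{Model theory of groups and automorphism groups}, London Math. Soc.
Lecture Note Ser. 244, Cambridge Univ. Press, 1997, 126--133.

\bibitem[Dic13]{Dickson}
L.~E.~Dickson.
Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct
prime factors.
\emph{Amer. J. Math.} 35 (1913), 413--422.

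\bibitem[FT18]{FT}
J.~Falque and N.~M.~Thi\'ery.
The orbit algebra of an oligomorphic permutation group with polynomial profile
is Cohen--Macaulay.
\emph{S\'em. Lothar. Combin.} 80B (2018), Article 83. arXiv:1804.03489.

\bibitem[GS84]{GS}
A.~M.~Garsia and D.~Stanton.
Group actions on Stanley--Reisner rings and invariants of permutation groups.
\emph{Adv. Math.} 51 (1984), 107--201.

\bibitem[HoV13]{HoV}
C.~Homberger and V.~Vatter.
On the effective and automatic enumeration of polynomial permutation classes.
arXiv:1308.4946, 2013.

\bibitem[HuV06]{HuV}
S.~Huczynska and V.~Vatter.
Grid classes and the Fibonacci dichotomy for restricted permutations.
\emph{Electron. J. Combin.} 13 (2006), R54. arXiv:math/0602143.

\bibitem[OP14]{OP1}
D.~Oudrar and M.~Pouzet.
D\'ecomposition monomorphe des structures relationnelles et profil de classes
h\'er\'editaires.
arXiv:1409.1432, 2014.

\bibitem[OP23]{OP2}
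D.~Oudrar and M.~Pouzet.
Ordered structures with no finite monomorphic decomposition. Application to
the profile of hereditary classes.
arXiv:2312.05913, 2023.

\bibitem[PT13]{PT1}
M.~Pouzet and N.~M.~Thi\'ery.
Some relational structures with polynomial growth and their associated
algebras I: Quasi-polynomiality of the profile.
\emph{Electron. J. Combin.} 20(2) (2013), P1. arXiv:1402.3090.

\bibitem[PT22]{PT2}
M.~Pouzet and N.~M.~Thi\'ery.
Some relational structures with polynomial growth and their associated
algebras II: Finite generation.
\emph{Contrib. Discrete Math.} 17(1) (2022), 70--108. arXiv:0801.4404.

\end{thebibliography}

\end{document}
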